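\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\RR{{\mathbb R}}
\def\cO{{\mathcal O}} \def\cR{{\mathcal R}} \def\cU{{\mathcal U}}
\def\cV{{\mathcal V}} \def\cW{{\mathcal W}} \def\cX{{\mathcal X}}
\def\ee{{\rm e}}

\begin{document}
\title{A short proof of the partial hyperbolicity of robustly transitive sets away from tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
X.~Wen and D.~Yang proved two theorems on robustly transitive sets of vector fields away from homoclinic tangencies: the singularities of such a set are hyperbolic and share one index, and $C^1$-generically the set is partially hyperbolic. We give a shorter proof of both, in every dimension. A connectedness argument for the periodic orbits near a cycle of two singularities replaces Shilnikov's bifurcation theorem and the generic theory of homoclinic classes. The partially hyperbolic splitting is then built directly in the tangent bundle.
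\end{abstract}

\section{Introduction}

In Palis' program, homoclinic tangencies are a principal obstruction to hyperbolicity, and systems that stay away from them are expected to keep some weak form of it. For flows this form has to accommodate the Lorenz attractor, where a singularity is robustly accumulated by recurrent regular orbits. Robustly transitive sets are the natural abstract setting for the question.

Throughout, $M$ is a closed Riemannian manifold of dimension $d$, and $\cX^1(M)$ is the space of $C^1$ vector fields on $M$. We write $\varphi_t$ for the flow of a vector field and $\Phi_t=D\varphi_t$ for its tangent flow, with a superscript when the field has to be named. A \emph{critical orbit} is a singularity or a periodic orbit. When it is hyperbolic, its \emph{index} is the dimension of its contracting bundle. A \emph{homoclinic tangency} is a non-transverse intersection of the stable and unstable manifolds of a hyperbolic periodic orbit. The vector fields having one form the set $HT$. A compact invariant set is \emph{transitive} if it is the $\omega$-limit set of one of its points, and \emph{non-trivial} if it is not a critical orbit.

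\begin{Definition}\label{Def:robust}
A compact locally maximal invariant set $\Lambda$ of $X$ is \emph{robustly transitive} if, for some open neighborhoods $U$ of $\Lambda$ and $\cU$ of $X$, the set $\Lambda_Y=\bigcap_{t\in\RR}\varphi^Y_t(U)$ is a non-trivial transitive set whenever $Y\in\cU$.
\end{Definition}

Morales, Pacifico and Pujals \cite{MPP} described the singular robustly transitive sets in dimension three. Li, Gan and Wen \cite{LGW} and Zhu, Gan and Wen \cite{ZGW} treated higher dimensions, assuming that all nearby periodic orbits have one index. Wen and Yang \cite{WY} assumed only the absence of tangencies. We reprove their two main theorems.

\begin{theoremalph}[\cite{WY}]\label{Thm:A}
Let $X\in\cX^1(M)\setminus\overline{HT}$. The singularities in any robustly transitive set of $X$ are hyperbolic, and their indices are equal.
\end{theoremalph}

\begin{Definition}
A compact invariant set $\Lambda$ is \emph{partially hyperbolic} if, for the flow or for its inverse, there are a non-trivial continuous invariant splitting $T_\Lambda M=E^{ss}\oplus E^{cu}$ and constants $C,\lambda>0$ such that for $x\in\Lambda$ and $t\ge0$,
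$$\|\Phi_t|_{E^{ss}(x)}\|\le C\ee^{-\lambda t},\qquad
\|\Phi_t|_{E^{ss}(x)}\|\cdot\|(\Phi_t|_{E^{cu}(x)})^{-1}\|\le C\ee^{-\lambda t}.$$
\end{Definition}

\begin{theoremalph}[\cite{WY}]\label{Thm:B}
For some residual set $\cR\subset\cX^1(M)$, all robustly transitive sets of all $X\in\cR\setminus\overline{HT}$ are partially hyperbolic.
\end{theoremalph}

Apart from standard hyperbolic and ergodic theory, we use three results, which \cite{WY} also takes as input: the connecting lemma (here in its uniform form), the ergodic closing lemma, and L.~Wen's estimates on periodic orbits. The proof is shortened in three places.
\begin{itemize}
\item Theorem~\ref{Thm:A} needs a periodic orbit whose index lies between those of two singularities. In \cite{WY} it comes from a case analysis of saddle values, Shilnikov's theorem, and a local version for flows of the index completeness theorem of \cite{ABCDW}. We get it by closing one heteroclinic cycle and varying the two passage times (Proposition~\ref{Pro:index}). The generic properties of homoclinic classes and chain transitive sets \cite{ABCDW,BC,Cr06} are not needed.
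\item The comparisons of splittings at a singularity all follow from one observation: subspaces of slowly growing vectors are nested (Lemma~\ref{Lem:linear}). A single computation then locates the set both at the singularity and along its unstable manifold (Lemma~\ref{Lem:tangent}).
\item Partial hyperbolicity is open, so Theorem~\ref{Thm:B} only has to be checked for a dense set of vector fields, which we take linear near their singularities. We write down $E^{cu}$ and obtain $E^{ss}$ from a convergent series. This avoids multisingular partial hyperbolicity and the reparametrizing cocycles of \cite{BdL}.
\end{itemize}

\paragraph{Further remarks.}
The overall plan is that of \cite{WY}, and several ideas are older. The extended linear Poincar\'e flow, and the use of a homoclinic loop to exclude a strong stable manifold, are due to \cite{LGW}. The content of Lemma~\ref{Lem:linear} is found there and in \cite[Section~2]{CLYZ}. The use of tangent directions in Proposition~\ref{Pro:separation} is from \cite{ZGW}. Lemma~\ref{Lem:exponent} is Ma\~n\'e's argument \cite{Mane}, and the end of Proposition~\ref{Pro:ph} is a variant of \cite[Lemma~2.13]{GY}. Varying passage times along a cycle is the idea of \cite{ABCDW} for periodic saddles, and cycles of singularities were used for star flows in \cite{SGW}. Among later works, \cite{GYZ} proves equality of indices for generic Lyapunov stable classes away from tangencies. We do not treat the additional results of \cite{WY} on star sets and on multisingular partial hyperbolicity.

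\section{Preliminary}

\paragraph{The extended linear Poincar\'e flow.}
For a non-zero $e\in T_xM$, let $N_e=T_xM/\RR e$ with the quotient norm. We write $[v]$ and $[V]$ for the images in $N_e$ of a vector and of a subspace. The tangent flow induces maps $\psi_t:N_e\to N_{\Phi_te}$. For $e=Y(x)$ this is the usual linear Poincar\'e flow of $Y$. The \emph{exponents} of a periodic orbit of period $\pi$ are the $d-1$ numbers $\frac1\pi\log|z|$, where $z$ runs through the eigenvalues of $\psi_\pi$. The negative and the positive exponents define invariant subspaces $N^s$ and $N^u$, whether or not the orbit is hyperbolic.

A splitting $N_e=E\oplus F$ is \emph{$(C,\lambda)$-dominated} if for all non-zero $u\in E$ and $v\in F$,
\begin{equation}\label{e:dom}
\frac{|\psi_{s+t}u|}{|\psi_{s+t}v|}\le C\ee^{-\lambda t}\,\frac{|\psi_su|}{|\psi_sv|}\qquad(s\in\RR,\ t\ge0).
\end{equation}
Call a subspace $V\subset N_e$ \emph{slow} if $|\psi_tv|=o(|\psi_tw|)$ as $t\to+\infty$ for all $v\in V$ and $w\notin V$. \emph{Any two slow subspaces are nested}: otherwise two vectors $v\in V\setminus V'$ and $v'\in V'\setminus V$ would each be negligible compared with the other. The same holds for \emph{backward slow} subspaces, defined with $t\to-\infty$. In a dominated splitting $E$ is slow and $F$ is backward slow. In particular the splitting is determined by $\dim E$.

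\paragraph{Perturbation lemmas.}
The connecting lemma is due to Hayashi \cite{Hay} and Wen--Xia \cite{WX}. The uniform version is from \cite{WenU}; see \cite{GLT} for flows.

\begin{Lemma}[Connecting lemma]\label{Lem:connecting}
Let $z$ be a non-critical point of $Y$, and $\cW$ a neighborhood of $Y$. There are $\rho,\tau>1$, $\delta_0>0$ and a neighborhood $\cW'\subset\cW$ of $Y$ as follows. Let $Y'\in\cW'$ and $0<\delta<\delta_0$, and let $p,q$ lie outside the tube $\Delta=\bigcup_{t\in[0,\tau]}B(\varphi^{Y'}_t(z),\delta)$. If the positive $Y'$-orbit of $p$ and the negative $Y'$-orbit of $q$ meet $B(z,\delta/\rho)$, then some $Z\in\cW$, equal to $Y'$ off $\Delta$, has an orbit segment from $p$ to $q$ that meets $B(z,\delta)$.
\end{Lemma}

\begin{Lemma}[Ergodic closing lemma, \cite{Mane,Wen96}]\label{Lem:ergodic}
Let $\mu$ be an ergodic probability measure of $Y$ that is not carried by a singularity. There are $Y_n\to Y$ with periodic orbits $P_n$ that converge to the support of $\mu$, and whose invariant probability measures converge weakly to $\mu$.
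\end{Lemma}

We also use two explicit perturbations, both special cases of Franks' lemma. Let $\xi$ be a smooth function equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and let $r>0$ be small.
\begin{itemize}
\item[(P1)] In a chart centered at a singularity, let $A$ be a matrix close to $DY(0)$. Adding $\xi(|x|/r)(Ax-Y(x))$ is a $C^1$-small perturbation, after which the field equals $Ax$ near $0$.
\item[(P2)] Let $f$ be the distance to a periodic orbit $P$. Since $P$ is a $C^2$ curve, $f^2/2$ is $C^2$ near $P$, and its Hessian on $P$ is the orthogonal projection to the normal space. So $W=\xi(f/r)\nabla(f^2/2)$ vanishes on $P$, and for small $r$ its $C^1$ norm has a bound independent of $Y$ and $P$. Replacing $Y$ by $Y+cW$ multiplies $\psi_t$ along $P$ by $\ee^{ct}$. This adds $c$ to every exponent of $P$.
\end{itemize}

Call $Y$ \emph{locally linear} if each of its singularities $\sigma$ is hyperbolic and has a chart in which $\sigma=0$ and $Y(x)=Ax$. Such fields are dense by (P1). Let $E^s\oplus E^u$ be the hyperbolic splitting of $A$. We always normalize a \emph{linear chart} so that it contains $\{|x|\le3\}$, and so that $\ee^{tA}|_{E^s}$ and $\ee^{-tA}|_{E^u}$ have norm at most $1$ for $t\ge0$.

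\paragraph{Estimates on periodic orbits.}
The next result is from \cite{Wen02} and \cite[Lemmas~3.3 and~3.4]{Wen04}; see also \cite[Corollary~1.1]{Cr11}. It passes from diffeomorphisms to flows through \cite[Theorem~A.1]{BGV}; compare \cite[Lemma~2.9]{GY} and \cite[Lemma~4.1]{GYZ}.

\begin{Proposition}[L.~Wen]\label{Pro:Wen}
Every $X\notin\overline{HT}$ has a neighborhood $\cU$ and constants $C,\lambda,l,\theta>0$ as follows. Let $P$ be a periodic orbit of $Y\in\cU$ of period $\pi\ge l$. Let $N^{ss},N^c,N^{uu}$ correspond to its exponents in $(-\infty,-\theta]$, $(-\theta,\theta)$, $[\theta,\infty)$. Then at every $p\in P$:
\begin{enumerate}
\item $\dim N^c\le1$;
\item $N^{ss}\oplus(N^c\oplus N^{uu})$ and $(N^{ss}\oplus N^c)\oplus N^{uu}$ are $(C,\lambda)$-dominated;
\item $\prod_{j=0}^{\lfloor\pi/l\rfloor-1}\|\psi_l|_{N^{ss}(\varphi_{jl}(p))}\|\le C\ee^{-\lambda\pi}$, and likewise for $N^{uu}$ in negative time.
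\end{enumerate}
\end{Proposition}

We take $\cU$ bounded, so that the angles in item 2 are bounded below. Hence there is a uniform $K$ such that, if $N^c\ne0$,
\begin{equation}\label{e:center}
\|\psi_t|_{N^{ss}\oplus N^c}\|\le K\|\psi_t|_{N^c}\|\qquad(t\ge0).
\end{equation}
The space $N^s$ is either $N^{ss}$ or $N^{ss}\oplus N^c$. Use item 3 in the first case and \eqref{e:center} in the second, and argue in the same way for $N^u$. After enlarging $K$ we get
\begin{equation}\label{e:return}
\|\psi_\pi|_{N^s}\|\le K,\qquad\|\psi_{-\pi}|_{N^u}\|\le K.
\end{equation}

\paragraph{Standing assumptions.}
From now on $X\notin\overline{HT}$ and $\Lambda$ is a robustly transitive set of $X$. We fix $U$ and a bounded open $\cU$, disjoint from $HT$, that satisfy Definition~\ref{Def:robust} and Proposition~\ref{Pro:Wen}. Every orbit of $Y\in\cU$ contained in $U$ belongs to $\Lambda_Y$. Put
$$\cU_i=\{Y\in\cU:\ Y\text{ has a hyperbolic periodic orbit of index $i$ in }U\}.$$
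This set is open. It is empty unless $1\le i\le d-2$, because $\Lambda_Y$ contains no sink or source. The assumptions are preserved by time reversal, which changes the index $i$ of a periodic orbit to $d-1-i$, and the index $s$ of a singularity to $d-s$.

A non-zero vector $e$ is \emph{$i$-dominated} for $Y$ if there is a $(C,\lambda)$-dominated splitting $N_e=E(e)\oplus F(e)$ with $\dim E(e)=i$, where $C,\lambda$ are those of Proposition~\ref{Pro:Wen}. This property is invariant under $\Phi_t$ and under scaling. Inequality \eqref{e:dom} passes to limits and forces $E\cap F=0$. So the property is \emph{closed} in the pair $(Y,e)$, and by uniqueness the splitting is \emph{continuous} in $(Y,e)$. When $e=Y(x)$ we write $E(x)$ and $F(x)$.

\section{The periodic orbits in robustly transitive sets}

This section shows that one periodic orbit of index $i$ gives domination on all of $\Lambda_Y$, and that two singularities of different indices produce a periodic orbit of intermediate index.

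Let $O\subset\Lambda_Y$ be a hyperbolic critical orbit. A dense orbit comes arbitrarily close to $O$ and then leaves a fixed small neighborhood of it. The exit points accumulate on $W^u(O)\setminus O$, so this set meets $\Lambda_Y$. Likewise $W^s(O)\setminus O$ meets $\Lambda_Y$. A \emph{connection} from $O$ to $O'$ is a non-critical orbit in $W^u(O)\cap W^s(O')$.

\begin{Lemma}\label{Lem:connections}
Let $Y\in\cU$. Each of the following can be created inside $U$ by an arbitrarily small perturbation supported away from the singularities.
\begin{enumerate}
\item A periodic orbit meeting a given neighborhood of a point $z\in\Lambda_Y$ with $\omega(z)=\Lambda_Y$.
\item A connection from $O$ to $O'$ that contains $\varphi^Y_t(y)$ for all large $t$. Here $O,O'\subset\Lambda_Y$ are given hyperbolic critical orbits, possibly equal, and $y$ is a given point of $\Lambda_Y\cap W^s(O')\setminus O'$.
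\item If $O\ne O'$, a connection from $O$ to $O'$ together with one from $O'$ to $O$.
\end{enumerate}
\end{Lemma}

\begin{proof}
To keep the new orbits in $U$, take a smooth function $g\ge0$ supported in $U$ and equal to $1$ near $\Lambda_Y$. We apply Lemma~\ref{Lem:connecting} to $gY$, with tubes inside $\{g=1\}$. The resulting field has the form $gY+W=g(Y+W)$. Its orbits starting in $\{g>0\}$ stay there, and are reparametrized pieces of orbits of $Y+W$.

For item 1, apply the connecting lemma at $z$ with $p=q=\varphi_{\tau+1}(z)$.

For item 2, pick $x\in\Lambda_Y\cap W^u(O)\setminus O$. If $x$ and $y$ share an orbit, we are done. Otherwise, given $\cW$, take the data $\cW',\rho_y,\tau_y$ of the connecting lemma at $y$, and then the data $\rho_x,\tau_x$ at $x$ for the neighborhood $\cW'$. Put $p=\varphi_{-1}(x)$ and $q=\varphi_{\tau_y+1}(y)$. For small $\delta$ the closed tubes $\overline{\Delta_x},\overline{\Delta_y}$ are disjoint. They miss the singularities, $O\cup O'$, the negative orbit of $p$ and the positive orbit of $q$, and $\overline{\Delta_x}$ misses the segment from $y$ to $q$. By transitivity, some $w\in\Lambda_Y\cap B(y,\delta/\rho_y)$ has a negative orbit meeting $B(x,\delta/\rho_x)$. A perturbation in $\Delta_x$ joins $p$ to $w$ and stays in $\cW'$. A second one in $\Delta_y$ then joins $p$ to $q$.

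For item 3, use item 2 twice, the second time for the perturbed field and with $O,O'$ exchanged. The new points $x\in W^u(O')\setminus O'$ and $y\in W^s(O)\setminus O$ are not in the closure of the first connection. So thin tubes leave that connection intact.
\end{proof}

\begin{Proposition}\label{Pro:domination}
If $Y\in\cU_i$, then $Y(x)$ is $i$-dominated at every regular point $x\in\Lambda_Y$.
\end{Proposition}

\begin{proof}
By invariance and closedness, it suffices to treat a point $z\in\Lambda_Y$ with $\omega(z)=\Lambda_Y$. Let $P\subset U$ be a hyperbolic periodic orbit of index $i$. Given a neighborhood $\cW\subset\cU$ of $Y$, take the data of Lemma~\ref{Lem:connecting} at $z$, and $\delta$ so small that the closed tube misses $P$.

By Lemma~\ref{Lem:connections}(1) and (P2), we create a hyperbolic periodic orbit $Q\subset U$ meeting $B(z,\delta/\rho)$. By Lemma~\ref{Lem:connections}(3), we then join the continuation of $P$ to $Q$ in both directions. We keep these perturbations so small that the field stays in $\cW'$ and $P$ stays off the closed tube. Now $W^u(P)$ and $W^s(P)$ both meet $B(z,\delta/\rho)$. The connecting lemma, with $p$ and $q$ in small local unstable and stable manifolds of $P$, gives $Z\in\cW$ with a homoclinic orbit of $P$ through $B(z,\delta)$.

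This orbit is transverse, since $Z\notin HT$. By the Birkhoff--Smale theorem, $Z$ has hyperbolic periodic points $z'\in B(z,\delta)$ of index $i$ and arbitrarily large period. Then $Z(z')$ is $i$-dominated by Proposition~\ref{Pro:Wen}. Shrink $\cW$ and $\delta$, and use closedness.
\end{proof}

Next we close cycles of singularities. Let $Y$ be locally linear and $k\in\{1,2\}$. Suppose that $U$ contains distinct singularities $\sigma_j$, $j\in\mathbb Z/k$, and a connection from each $\sigma_j$ to $\sigma_{j+1}$. In the unit ball of a linear chart at $\sigma_j$, with matrix $A_j$, choose $a_j\in E^s$ on the incoming connection and $b_j\in E^u$ on the outgoing one.

\begin{Lemma}\label{Lem:closing}
For large $T_0$ there is a continuous family of vector fields $Y_T$ with periodic orbits $P_T\subset U$, indexed by $T=(T_j)\in[T_0,\infty)^k$, such that:
\begin{enumerate}
\item $Y_T\to Y$ as $\min_jT_j\to\infty$;
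\item $P_T$ contains the arcs $x_j(t)=\ee^{tA_j}a_j+\ee^{(t-T_j)A_j}b_j$, $0\le t\le T_j$, and $Y_T=Y$ near them;
\item the period of $P_T$ is $\sum_jT_j$ plus a constant.
\end{enumerate}
\end{Lemma}

\begin{proof}
Each $x_j$ is an orbit segment of $Y$, and its endpoints tend to $a_j$ and $b_j$. Write $a_{j+1}=\varphi_{t_j}(b_j)$, where $t_j>0$, and put $m=\varphi_{t_j/2}(b_j)$. Take a bump function $h\ge0$ with $h(m)>0$, whose support meets the cycle only inside the open segment from $b_j$ to $a_{j+1}$. In a chart at $m$, consider the fields $Y+hv$, $v\in\RR^d$. The derivative of $v\mapsto\varphi^{Y+hv}_{t_j}(b_j)$ at $0$ is
$$\int_0^{t_j}h(\varphi_t(b_j))\,D\varphi_{t_j-t}(\varphi_t(b_j))\,dt.$$
If the support of $h$ is small, this is a positive multiple of a matrix close to $D\varphi_{t_j/2}(m)$, so it is invertible. The implicit function theorem gives a continuous $v_j(T)\to0$ for which the time $t_j$ map sends $x_j(T_j)$ to $x_{j+1}(0)$. Make these $k$ perturbations with disjoint supports. For large $T_0$ the supports miss the arcs $x_j$, and we obtain a periodic orbit that runs once along the cycle.
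\end{proof}

\begin{Proposition}\label{Pro:index}
If $Y\in\cU$ has hyperbolic singularities $\sigma_1,\sigma_2\in U$ of indices $s_1<s_2$, then $Y\in\overline{\cU_{s_1}}$.
\end{Proposition}

\begin{proof}
By (P1) and Lemma~\ref{Lem:connections}(3), we may assume that $Y$ is locally linear and has a cycle through $\sigma_1,\sigma_2$ in $U$. Take the family of Lemma~\ref{Lem:closing}, with $T_0\ge l$ so large that every $Y_T$ lies in a prescribed open neighborhood of $Y$ in $\cU$.

Fix $T_2$. We claim that $\dim N^s(P_T)\le s_1$ when $T_1$ is large. The orbit spends a bounded time outside the arc $x_1$, so by \eqref{e:return} the norm of $\psi_{T_1}$ on $N^s(x_1(0))$ is bounded independently of $T_1$. If $\dim N^s>s_1$, the preimage of $N^s(x_1(0))$ in $\RR^d$ has dimension at least $s_1+2$. It therefore meets the space $E^u$ of $\sigma_1$ in at least a plane. Choose a unit vector $v$ in this plane such that $\ee^{T_1A_1}v$ is orthogonal to the flow at $x_1(T_1)$. Then $|\psi_{T_1}[v]|=|\ee^{T_1A_1}v|$ is exponentially large in $T_1$. This proves the claim.

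Symmetrically, if $T_1$ is fixed and $T_2$ is large, then $\dim N^u(P_T)\le d-s_2\le d-1-s_1$. Hence neither of the sets
$$\{T:\dim N^s(P_T)>s_1\},\qquad\{T:\dim N^u(P_T)>d-1-s_1\}$$
is the whole quadrant $[T_0,\infty)^2$. They are open and disjoint, and the quadrant is connected, so some $T$ lies in neither. By Proposition~\ref{Pro:Wen}, $P_T$ has at most one zero exponent. If it has none, its index is $s_1$. If it has one, then $\dim N^s$ is $s_1-1$ or $s_1$, and (P2) with an arbitrarily small $c$ of the right sign makes $P_T$ hyperbolic of index $s_1$.
\end{proof}

\section{The singularities and their indices}

We now study $\Lambda_Y$ near a singularity, and then prove Theorem~\ref{Thm:A}. In the next three lemmas, $Y\in\cU_i$ is locally linear and $\sigma\in\Lambda_Y$ is a singularity of index $s>i$. We work in a linear chart with matrix $A$. For $c\in\RR$, let $G^-_c$ and $G^+_c$ be the sums of the generalized eigenspaces of $A$ for the eigenvalues with real part $\le c$ and $>c$, respectively.

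\begin{Lemma}\label{Lem:linear}
There is $c<0$ with $\dim G_c^-=i$. Put $E^{ss}=G_c^-$ and $E^{cu}=G_c^+$. If $e\in T_\sigma M$ is $i$-dominated, then:
\begin{enumerate}
\item $F(e)=[E^{cu}]$ if $e\in E^{cu}$;
\item $e$ is not a sum of non-zero vectors $v\in E^{ss}$ and $w\in E^u$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For every $c$ and every non-zero $e\in T_\sigma M$, the space $[G_c^-]\subset N_e$ is slow. To see this, take $c'$ slightly larger than $c$. For $v\in G_c^-$ we have $|\psi_t[v]|\le|\ee^{tA}v|=o(\ee^{c't})$. For $w\notin G_c^-+\RR e$, the $G_c^+$-component of $w-re$ is bounded away from zero over $r\in\RR$. So
$$|\psi_t[w]|=\inf_{r\in\RR}|\ee^{tA}(w-re)|\ge{\rm const}\cdot\ee^{c't}\qquad(t\ge0).$$
In the same way, $[G_c^+]$ is backward slow.

The set $\Lambda_Y$ contains a regular negative half-orbit in $E^u$. By Proposition~\ref{Pro:domination} and closedness, its directions accumulate on an $i$-dominated vector $e_0\in E^u\subset T_\sigma M$. The slow space $[E^s]\subset N_{e_0}$ has dimension $s>i$, so it contains $E(e_0)$. Thus $E(e_0)=[G]$ for some $G\subset E^s$ of dimension $i$. Since $\ee^{tA}e_0$ stays in $E^u$, the norms $|\psi_t[v]|$ and $|\ee^{tA}v|$ are comparable for $v\in E^s$. Let $c<0$ be the largest exponential growth rate of a vector of $G$ under $\ee^{tA}$. By domination, the vectors of $E^s\setminus G$ have rate at least $c+\lambda$. Hence $G=G_c^-$.

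In item 1, both spaces are backward slow of dimension $d-1-i$, so they agree. For item 2, note that $\dim[E^{ss}]\le i$ and $\dim[E^u]\le d-s\le d-1-i$. Nesting gives $[E^{ss}]\subset E(e)$ and $[E^u]\subset F(e)$. If $e=v+w$, then $[v]=-[w]$ is a non-zero vector of $E(e)\cap F(e)$, which is impossible.
\end{proof}

\begin{Lemma}\label{Lem:escape}
The closed unit ball of $E^{ss}$ meets $\Lambda_Y$ only at $\sigma$.
\end{Lemma}

\begin{proof}
Otherwise Lemma~\ref{Lem:connections}(2) gives a locally linear $Z\in\cU_i$, equal to $Y$ near $\sigma$, with a connection in $U$ from $\sigma$ to itself that arrives inside $E^{ss}$. Apply Lemma~\ref{Lem:closing} to $Z$, with $k=1$, $a\in E^{ss}$ and $b\in E^u$. For large $T$ we have $Z_T\in\cU_i$, so by Proposition~\ref{Pro:domination} the velocities
$$x'(t)=\ee^{tA}Aa+\ee^{(t-T)A}Ab$$
are $i$-dominated for $Z_T$. Choose $t\in[0,T]$ at which the two terms have equal norm. This norm tends to $0$ as $T\to\infty$, because $t$ or $T-t$ is at least $T/2$. Hence $x(t)=A^{-1}x'(t)\to0$. Any limit of $x'(t)/|x'(t)|$ is an $i$-dominated vector of $T_\sigma M$ that contradicts Lemma~\ref{Lem:linear}(2) for $Z$.
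\end{proof}

A \emph{tangent direction} of $\Lambda_Y$ at $y$ is a limit, in a chart, of vectors $(x_n-y)/|x_n-y|$ with $x_n\in\Lambda_Y\setminus\{y\}$ and $x_n\to y$. Up to scaling, tangent directions are independent of the chart and are preserved by $\Phi_t$.

\begin{Lemma}\label{Lem:tangent}
The tangent directions of $\Lambda_Y$ at $\sigma$ lie in $E^{cu}$. At a point $y\in\Lambda_Y\cap W^u(\sigma)\setminus\{\sigma\}$, every tangent direction $v$ satisfies $[v]\in F(y)$.
\end{Lemma}

\begin{proof}
Let $y\in\Lambda_Y$ lie in the unit ball of $E^u$, with $y=0$ allowed. Suppose that a tangent direction at $y$ is not in $E^{cu}$. Then $\Lambda_Y$ contains points $x_n=y+u_n+v_n\to y$, with $0\ne u_n\in E^{ss}$, $v_n\in E^{cu}$ and $|v_n|=O(|u_n|)$. Let $t_n\to\infty$ be the first time at which $|\ee^{-t_nA}u_n|=1$. The spectral gap gives $C',\gamma>0$ such that
$$|\ee^{-tA}v_n|\le\min\{\ee^{\|A\|t}|v_n|,\ C'\ee^{-\gamma t}\}\qquad(0\le t\le t_n).$$
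The right side tends to $0$ uniformly in $t$. So the backward orbit of $x_n$ stays in the chart up to time $t_n$, and $\varphi_{-t_n}(x_n)$ accumulates on the unit sphere of $E^{ss}$. This contradicts Lemma~\ref{Lem:escape}.

If $y\ne0$, its negative orbit stays in the chart. So for $t\le0$, the map $\psi_t$ at $Y(y)$ is that at the vector $Ay\in E^u\subset T_\sigma M$, up to uniformly equivalent norms. Thus $[E^{cu}]$ is backward slow of dimension $d-1-i$, and equals $F(y)$. Invariance extends the conclusion to the rest of $\Lambda_Y\cap W^u(\sigma)$.
\end{proof}

\begin{Proposition}\label{Pro:separation}
No $Y\in\cU_i$ has hyperbolic singularities $\sigma_1,\sigma_2\in U$ of indices $s_1\le i<s_2$.
\end{Proposition}

\begin{proof}
Suppose there is such a $Y$. By (P1) and Lemma~\ref{Lem:connections}(2), we may assume that $Y$ is locally linear and that there is $y\in\Lambda_Y\cap W^u(\sigma_2)\cap W^s(\sigma_1)$. A dense orbit of $\Lambda_Y$ is different from the orbit of $y$, so it crosses a transverse disk at $y$ in points $x_n\ne y$ tending to $y$. This gives a tangent direction $v$ with $[v]\ne0$. Lemma~\ref{Lem:tangent} at $\sigma_2$ gives $[v]\in F(y)$. Since $d-s_1>d-1-i$, the same lemma applies to $-Y$ at $\sigma_1$, and gives $[v]\in E(y)$. This is a contradiction.
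\end{proof}

\begin{proof}[The proof of Theorem~\ref{Thm:A}]
Hyperbolic singularities persist with their indices. So by Propositions~\ref{Pro:index} and~\ref{Pro:separation}, no $Y\in\cU$ has two hyperbolic singularities of different indices in $U$.

Suppose that $\sigma\in\Lambda$ is a non-hyperbolic singularity. By (P1) we make the field linear near $\sigma$, with a matrix $A$ whose spectrum on the imaginary axis is either a simple zero or a simple non-real pair. Let $k$ be the number of eigenvalues of $A$ with negative real part, and let $\varepsilon>0$ be small.

In the first case there is a segment of singularities. Apply (P1) at two of them, with matrices $A+\varepsilon I$ and $A-\varepsilon I$. They become hyperbolic of indices $k$ and $k+1$, which we have excluded.

In the second case a punctured disk around $\sigma$ is filled with periodic orbits, each having $k$ negative exponents and one zero exponent. By (P2), make one of them hyperbolic of index $k+1$. Then apply (P1) at $\sigma$ with the matrix $A-\varepsilon I$, in a ball that misses this orbit. A further small perturbation away from $\sigma$ gives a locally linear field in $\cU_{k+1}$. Now $\sigma$ has index $k+2$, and its two weakest stable eigenvalues are complex conjugate. So no $G_c^-$ has dimension $k+1$, contrary to Lemma~\ref{Lem:linear}.
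\end{proof}

\section{Partial hyperbolicity}

This section proves Theorem~\ref{Thm:B}. In the next two statements, $\cV\subset\cU_\alpha$ is an open set that misses $\cU_j$ for every $j<\alpha$. We write $E\oplus F$ for the splitting with $\dim E=\alpha$ given by Proposition~\ref{Pro:domination}.

\begin{Lemma}\label{Lem:exponent}
Let $Y\in\cV$, and let $\mu$ be an ergodic probability measure on $\Lambda_Y$ that is not carried by a singularity. Then the largest Lyapunov exponent $\chi$ of $\psi_t|_E$ for $\mu$ is negative.
\end{Lemma}

\begin{proof}
There is $\varepsilon>0$ such that, for $Z$ near $Y$, each periodic orbit of $Z$ in $U$ has at least $\alpha$ exponents below $-\varepsilon$. Indeed, if an orbit had fewer, (P2) with a suitable $c\in(\varepsilon,2\varepsilon)$ would make it hyperbolic of index less than $\alpha$, and for small $\varepsilon$ the new field would lie in $\cV$. By domination, $E$ carries the $\alpha$ smallest exponents of such an orbit, so the exponents in $E$ are below $-\varepsilon$. This settles the case where $\mu$ is periodic.

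Otherwise take $Y_n\to Y$ and $P_n\subset U$ from Lemma~\ref{Lem:ergodic}, with measures $\mu_n\to\mu$. Their periods tend to infinity. Put
$$I_n(t)=\int\log\|\psi^{Y_n}_t|_E\|\,d\mu_n.$$
Along a subsequence, either $E\subset N^{ss}$ on every $P_n$, or $E=N^{ss}\oplus N^c$ with $N^c\neq0$ on every $P_n$. In the first case, integrating the logarithm of item 3 of Proposition~\ref{Pro:Wen} gives $\limsup I_n(l)\le-\lambda l$. In the second, \eqref{e:center} gives $I_n(t)\le\log K-\varepsilon t$. In both cases $\limsup I_n(t)<0$ for some $t>0$.

The integrand is bounded, and it is continuous in the field and the point away from the singularities of $Y$, which have $\mu$-measure zero. By weak convergence and subadditivity,
$$t\chi\le\int\log\|\psi^Y_t|_E\|\,d\mu=\lim_{n\to\infty}I_n(t)<0.$$
\end{proof}

\begin{Proposition}\label{Pro:ph}
Let $Y\in\cV$ be locally linear, and suppose that every singularity in $\Lambda_Y$ has index greater than $\alpha$. Then $\Lambda_Y$ is partially hyperbolic, with a contracting bundle of dimension $\alpha$.
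\end{Proposition}

\begin{proof}
At a regular point $x\in\Lambda_Y$, let $E^{cu}(x)$ be the preimage of $F(x)$ in $T_xM$. At a singularity, take the space $E^{cu}$ of Lemma~\ref{Lem:linear}, with $i=\alpha$. This defines an invariant bundle of dimension $d-\alpha$, continuous at regular points. Let regular points $x_n\in\Lambda_Y$ tend to a singularity $\sigma$, with $Y(x_n)/|Y(x_n)|\to e$. Since $Y(x_n)=Ax_n$, Lemma~\ref{Lem:tangent} gives $e\in E^{cu}(\sigma)$. Then $F(x_n)\to F(e)=[E^{cu}(\sigma)]$ by Lemma~\ref{Lem:linear}(1). So $E^{cu}$ is continuous on all of $\Lambda_Y$.

Let $\bar\Phi_t$ be the flow induced on $T_{\Lambda_Y}M/E^{cu}$. Consider the two continuous subadditive families
$$\log\|\bar\Phi_t(x)\|,\qquad\log\big(\|\bar\Phi_t(x)\|\cdot\|(\Phi_t|_{E^{cu}(x)})^{-1}\|\big).$$
Both have negative growth rate for every ergodic measure on $\Lambda_Y$. At a singularity this is the spectral gap of Lemma~\ref{Lem:linear}. For any other ergodic measure, $\bar\Phi_t$ is a quotient of $\psi_t|_E$, so its exponents are at most the number $\chi<0$ of Lemma~\ref{Lem:exponent}. On the other hand, at almost every point, a non-zero $v\in E^{cu}$ has exponent greater than $\chi$. Indeed, if $v$ is parallel to the flow its exponent is $0$. If not, then $0\ne[v]\in F$ and $|\Phi_tv|\ge|\psi_t[v]|$, so its exponent is at least $\chi+\lambda$.

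On a compact set, the uniform growth rate of a continuous subadditive family is the maximum of its growth rates over ergodic measures \cite{Sch}. Hence there are $C',\gamma>0$ such that for $x\in\Lambda_Y$ and $t\ge0$,
\begin{equation}\label{e:uniform}
\|\bar\Phi_t(x)\|\le C'\ee^{-\gamma t},\qquad\|\bar\Phi_t(x)\|\cdot\|(\Phi_t|_{E^{cu}(x)})^{-1}\|\le C'\ee^{-\gamma t}.
\end{equation}

It remains to find an invariant complement of $E^{cu}$. Identify the quotient with $(E^{cu})^\perp$. On this space write $\Phi_1=\bar\Phi_1+B$, where $B$ takes values in $E^{cu}$. By \eqref{e:uniform}, the series
$$L(x)=-\sum_{n\ge0}(\Phi_{n+1}|_{E^{cu}(x)})^{-1}\,B(\varphi_n(x))\,\bar\Phi_n(x)$$
converges uniformly. It satisfies $B(x)+\Phi_1L(x)=L(\varphi_1(x))\bar\Phi_1(x)$, so its graph $E^{ss}$ is a continuous $\Phi_1$-invariant complement of $E^{cu}$. By \eqref{e:uniform}, $E^{ss}$ is contracted and the splitting $E^{ss}\oplus E^{cu}$ is dominated. A dominated splitting of given dimensions is unique and $\Phi_t$ commutes with $\Phi_1$, so $E^{ss}$ is invariant under every $\Phi_t$.
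\end{proof}

\begin{proof}[The proof of Theorem~\ref{Thm:B}]
We first show that $\Lambda_Y$ is partially hyperbolic for a dense set of $Y\in\cU$. Let $\cV\subset\cU$ be open and non-empty. For $i=1,\dots,d-2$ in turn, replace $\cV$ by $\cV\cap\cU_i$ if this is non-empty. Then each $\cU_i$ either contains $\cV$ or misses it. By Lemma~\ref{Lem:connections}(1) and (P2), some $\cU_i$ contains $\cV$. Let $\alpha$ and $\beta$ be the least and the greatest such $i$, and take a locally linear $Y\in\cV$.

If all singularities in $\Lambda_Y$ have index greater than $\alpha$, in particular if there are none, Proposition~\ref{Pro:ph} applies. Otherwise, by Proposition~\ref{Pro:separation}, they all have index at most $\alpha\le\beta$. For $-Y$ their indices then exceed $d-1-\beta$, which is the least periodic index occurring in $-\cV$. So Proposition~\ref{Pro:ph} applies to $-Y$. This proves density.

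Finally, fix a countable basis of $M$, and let $D$ range over the finite unions of closures of its members. Let $\cO_D$ be the set of vector fields whose maximal invariant set in $D$ is empty or partially hyperbolic. This set is open, because the maximal invariant set varies upper semicontinuously and partial hyperbolicity extends to nearby fields and nearby invariant sets \cite[Appendix~B]{BDV}. Hence
$$\cR=\cX^1(M)\setminus\bigcup_D\partial\cO_D$$
is residual. Let $X\in\cR\setminus\overline{HT}$ have a robustly transitive set $\Lambda$, with $U$ and $\cU$ as above, and choose $D$ with $\Lambda\subset D\subset U$. We have shown that $\cO_D\cap\cU$ is dense in $\cU$. Since $X\notin\partial\cO_D$, it follows that $X\in\cO_D$. Therefore $\Lambda$ is partially hyperbolic.
\end{proof}

\end{document}
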